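\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem*{question}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\ff}{\mathbb F}
\newcommand{\cat}{\mathsf C}
\newcommand{\env}{\mathsf B}
\newcommand{\one}{\mathbbm 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\by}{\mathbf y}
\newcommand{\Bim}{\mathsf{Bim}_{\mathsf{fgp}}}
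\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}

\title{Realizations of rigid C*-tensor categories as bimodules over a single AF algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct one simple unital AF algebra over which every countably generated rigid C*-tensor category is realized as a full subcategory of finitely generated projective bimodules. Earlier realizations of an arbitrary such category used either a non-nuclear algebra depending on the category \cite{HHP20} or a purely infinite algebra \cite{Kit24}. Our tool is a Toeplitz--Pimsner algebra whose traces are the superharmonic functions of a random walk built from the fusion rules. It also gives a realization over a stably finite classifiable algebra whose $K_0$-group is freely generated by the simple objects and, when the fusion rules commute, a realization over a simple AF algebra with unique trace.
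\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Reconstruction theorems are among the basic results of subfactor theory. Popa showed that every abstract standard invariant comes from a subfactor \cite{Pop95}, and Popa and Shlyakhtenko showed that the single factor $L(\ff_\infty)$ suffices \cite{PS03}. Guionnet, Jones and Shlyakhtenko found a diagrammatic model \cite{GJS10}. With it, Brothier, Hartglass and Penneys represented every countably generated rigid C*-tensor category (RC*TC) by bimodules over $L(\ff_\infty)$ \cite{BHP12}.

For a unital C*-algebra $B$, let $\Bim(B)$ be the category of finitely generated projective Hilbert C*-bimodules over $B$. A \textbf{realization} of a RC*TC $\cat$ over $B$, also called an outer action, is a fully faithful bi-involutive strong monoidal functor
$$\ff:\cat\hookrightarrow\Bim(B).$$
It is \textbf{compatible} with a tracial state $\tau$ if $\tau(\ip\eta\xi_B)=\tau({}_B\langle\xi,\eta\rangle)$ for all $x\in\cat$ and $\xi,\eta\in\ff(x)$. Hartglass and Hern\'andez Palomares proved the following.

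\begin{theorem*}[\cite{HHP20}]
Every countably generated RC*TC has a realization $\ff$ over a simple, separable, unital, exact C*-algebra $B$ with a unique trace, and $\ff$ is compatible with this trace. The classes $[\ff(a)]$ of the simple objects form a basis of $K_0(B)$.
\end{theorem*}

Their algebra depends on $\cat$. It generates an interpolated free group factor, so it is not nuclear. Kitamura later realized every countably generated RC*TC over the Cuntz algebra $\mathcal O_2$ \cite{Kit24}, and Gir\'on Pacheco, Kitamura and Neagu obtained such actions with an amenability property \cite{GKN26}. Here the algebra is nuclear but has no trace. The realizations over simple nuclear algebras \emph{with} traces that we know of concern special classes of categories. For instance, fusion categories act on AF algebras (see \cite{CHJ24}), and the representation categories of certain compact quantum groups act on the Jiang--Su algebra $\cZ$ \cite{Kit26}.

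\begin{question}
Can every countably generated RC*TC be realized over a simple, unital, nuclear C*-algebra which has a trace? Can the algebra be chosen independently of the category?
\end{question}

We answer both questions positively, with an AF algebra.

\begin{theoremalpha}\label{thm:A}
There is a simple, separable, unital AF algebra $\cU$ such that every countably generated RC*TC $\cat$ has a realization
$$\ff:\cat\hookrightarrow\Bim(\cU)$$
compatible with some tracial state of $\cU$. The trace simplex of $\cU$ is the Poulsen simplex.
\end{theoremalpha}

Uniqueness of the trace cannot be added to Theorem \ref{thm:A}. As observed in \cite{HHP20}, a realization compatible with $\tau$ puts every quantum dimension in the countable group $\tau_*(K_0(\cU))$, while every real number $\geq2$ is a quantum dimension. If the algebra may depend on $\cat$, we keep the K-theory of \cite{HHP20} and a form of uniqueness.

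\begin{theoremalpha}\label{thm:B}
Every countably generated RC*TC has a realization $\ff$ over a simple, separable, unital, nuclear, $\cZ$-stable C*-algebra $B$ satisfying the UCT, such that $\ff$ is compatible with exactly one tracial state of $B$. The classes $[\ff(a)]$ of the simple objects form a basis of the abelian group $K_0(B)$, and $K_1(B)=0$.
\end{theoremalpha}

For a large class of categories we obtain an AF algebra with only one trace. This class contains all braided categories and the Temperley--Lieb--Jones categories of every parameter.

\begin{theoremalpha}\label{thm:C}
Every countably generated RC*TC with commutative fusion rules has a realization over a simple, separable, unital AF algebra with a unique trace.
\end{theoremalpha}

Theorem \ref{thm:C} does not assert compatibility with the trace. We have not been able to decide whether it holds without the hypothesis on the fusion rules. That would give, by passing to weak closures, a unitary tensor functor from every countably generated RC*TC to the bimodules over the hyperfinite $\mathrm{II}_1$ factor. We do not know whether such a functor always exists. The existence of a fully faithful one is a well-known open problem \cite[Question 1.2]{BHP12}.

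The proofs have four steps.

$\clubsuit$ In Section \ref{sec:Fock} we attach a simple Toeplitz--Pimsner algebra $\cT$ to a weighted graph built from the fusion rules. An edge of weight $\lambda$ carries a correspondence of dimension $\lambda$ over $\cZ$ or over the universal UHF algebra $\cQ$. The traces of $\cT$ are the superharmonic functions on the graph. Kitamura used Toeplitz--Pimsner algebras to produce actions of tensor categories in \cite{Kit24}. Scaling the trace in order to keep an equivariant Fock space construction stably finite is an idea of Suzuki, from his work on group actions \cite{Suz22,Suz23}.

$\clubsuit\clubsuit$ In Section \ref{sec:Realizing} we show that the off-diagonal corners of $\cT$ realize $\cat$. Fullness is read off from irreducible Fock representations. This proves Theorem \ref{thm:B}.

$\clubsuit\clubsuit\clubsuit$ In Section \ref{sec:Universal} we enlarge the graph and perturb its weights so that the Green function becomes rational and as rich as possible. The ordered group $K_0(\cT)$ then no longer depends on $\cat$, and Theorem \ref{thm:A} follows from classification.

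$\clubsuit\clubsuit\clubsuit\clubsuit$ In Section \ref{sec:Unique} we use commutativity of the fusion rules to form an inductive limit in which only one trace survives. This proves Theorem \ref{thm:C}.

\section{Background}

\subsection{Rigid C*-tensor categories}\ \\
Throughout, $\cat$ is a strict RC*TC with simple unit, closed under direct sums and subobjects. It is \textbf{countably generated}, so a set $I\ni\one$ of representatives of its simple objects is countable. We write $xy$ for $x\otimes y$. We fix standard (balanced) duals $\coev_x:\one\to x\bar x$ and $\ev_x:\bar xx\to\one$, with categorical trace $\tr$ and \textbf{quantum dimension} $d_x=\tr(\id_x)$.

For $c\in I$, the space $\cat(c\to x)$ is a Hilbert space with $f^*g=\ip fg\id_c$. We put $N_{xy}^c=\dim\cat(c\to xy)$. For $a,b,y\in I$, Frobenius reciprocity gives
\begin{equation}\label{eq:Frob}
N_{yb}^a=N_{\bar ya}^b=N_{a\bar b}^y .
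\end{equation}
In particular, when two of the three labels are fixed, this number vanishes for all but finitely many values of the third. Functions on $I$ are extended additively to all objects.

We use the following form of a cyclic module C*-category; compare \cite{JP17}.

\begin{definition}
An \textbf{envelope} of $\cat$ is a C*-category $\env$ with the same objects as $\cat$, containing $\cat$ as a $*$-subcategory, together with $*$-functors
$$\env(x\to x')\ni t\longmapsto t\lhd z\in\env(xz\to x'z)\qquad(z\in\cat).$$
For $t\in\env(x\to x')$, $f\in\cat(x\to x')$ and $g\in\cat(z\to z')$ we require
\begin{equation}\label{eq:env}
\begin{gathered}
t\lhd\one=t,\qquad (t\lhd z)\lhd z'=t\lhd zz',\qquad f\lhd z=f\otimes\id_z,\\
(t\lhd z')(\id_x\otimes g)=(\id_{x'}\otimes g)(t\lhd z).
\end{gathered}
\end{equation}
The envelope is \textbf{simple} if $\env(x):=\env(x\to x)$ is simple for all $x\neq0$. It is \textbf{outer} if every $t\in\env(x\to y)$ satisfying $t(r\lhd x)=(r\lhd y)t$ for all $r\in\env(\one)$ belongs to $\cat(x\to y)$.
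\end{definition}

\subsection{Hilbert C*-bimodules}\label{sec:bimodules}\ \\
As in \cite{KW00,HHP20}, an object of $\Bim(B)$ has left and right $B$-valued inner products and finite left and right bases, and is normalized and minimal. Relative tensor products are written $\boxtimes$. We recall the standard passage from module categories to bimodules. For an envelope $\env$, define
$$\Phi_x:\env(x)\to\env(\one),\qquad \Phi_x(t)=\coev_x^*(t\lhd\bar x)\coev_x .$$

\begin{lemma}\label{lem:functor}
Let $\env$ be a simple outer envelope and $B=\env(\one)$. Then $\ff(x)=\env(\one\to x)$ and $\ff(f)\xi=f\xi$ define a realization of $\cat$ over $B$, where
$$r\cdot\xi\cdot r'=(r\lhd x)\xi r',\qquad \ip\xi\eta_B=\xi^*\eta,\qquad {}_B\langle\xi,\eta\rangle=\Phi_x(\xi\eta^*).$$
\end{lemma}

\begin{proof}
Since $\env(\one\oplus x)$ is simple and unital, there are finitely many $\xi_i\in\ff(x)$ with $\sum_i\xi_i\xi_i^*=\id_x$. They form a right basis. A right $B$-linear map $S:\ff(x)\to\ff(y)$ is composition with a unique morphism of $\env$, namely $t=\sum_iS(\xi_i)\xi_i^*$. It is left $B$-linear exactly when $t(r\lhd x)=(r\lhd y)t$ for all $r\in B$. Hence $\ff$ is a fully faithful $*$-functor.

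The tensorator is
$$\ff(x)\boxtimes_B\ff(y)\to\ff(xy),\qquad \xi\boxtimes\eta\mapsto(\xi\lhd y)\eta .$$
By \eqref{eq:env} it is a natural, associative, isometric bimodule map. It is onto because $\zeta=\sum_i(\xi_i\lhd y)(\xi_i^*\lhd y)\zeta$ for $\zeta\in\ff(xy)$.

Put $\xi^\flat=(\xi^*\lhd\bar x)\coev_x\in\ff(\bar x)$. By the zig-zag equations, $\flat$ is a bounded bijection with inverse $\eta\mapsto(\eta^*\lhd x)\ev_x^*$. Moreover,
$$(r\cdot\xi\cdot r')^\flat=r'^*\cdot\xi^\flat\cdot r^*,\qquad {}_B\langle\xi,\eta\rangle=\ip{\xi^\flat}{\eta^\flat}_B,\qquad \ev_x(\eta^\flat\lhd x)\xi=\ip\eta\xi_B .$$
So the preimage $\{\zeta_j\}$ of a right basis of $\ff(\bar x)$ is a left basis of $\ff(x)$. For $f\in\cat(x\to x)$ we get
$$\sum_i{}_B\langle f\xi_i,\xi_i\rangle=\Phi_x(f)=\tr(f)=\ev_x(\id_{\bar x}\otimes f)\ev_x^*=\sum_j\ip{\zeta_j}{f\zeta_j}_B ,$$
which says that $\ff(x)$ is normalized and minimal. Finally, $\flat$ identifies the conjugate bimodule of $\ff(x)$ with $\ff(\bar x)$ and its evaluation map with $\ff(\ev_x)$. The involutive structures on both sides are determined by the standard duals, so $\ff$ is bi-involutive.
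\end{proof}

We also need bimodules which are not finitely generated. Let $D$ be $\cZ$ or $\cQ$, with its unique trace $\tau_D$. A \textbf{$D$-correspondence} is a countably generated right Hilbert $D$-module with a unital left action of $D$ by adjointable operators. For a right Hilbert $D$-module $M$, let $\dim M$ be the Murray--von Neumann dimension of $M\boxtimes_DL^2(D,\tau_D)$ as a right module over the factor $D''$. Let $\Tr_M$ be the canonical trace on its endomorphisms, so that $\Tr_M(|\xi\rangle\langle\eta|)=\tau_D(\ip\eta\xi)$.

If $M$ is a correspondence of finite dimension, then $\Tr_M$ restricts on $D$ to $(\dim M)\tau_D$, by uniqueness of the trace. Therefore, for $\xi,\eta$ in a Hilbert $D$-module $M'$,
\begin{equation}\label{eq:stages}
\Tr_{M'\boxtimes M}(|\xi\rangle\langle\eta|\boxtimes1)=\Tr_M(\ip\eta\xi)=\tau_D(\ip\eta\xi)\dim M .
\end{equation}
Summing over a frame of $M'$ shows that dimension is multiplicative.

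For $0<\lambda<1$ choose a positive $k\in D$ whose support projection in $D''$ has trace $\lambda$. This is possible because $D$ contains a unital copy of $C[0,1]$ on which $\tau_D$ is Lebesgue measure \cite[Theorem 2.1]{Ror04}. Fix an isomorphism $D\otimes D\cong D$. It turns the exterior product $M'_\lambda=D\otimes\overline{kD}$, with $D$ acting on the left of the first factor, into a $D$-correspondence of dimension $\lambda$. Using the isomorphism again, on both sides, we regard $M_\lambda=M'_\lambda\otimes D$ as a $D$-correspondence of dimension $\lambda$. The extra trivial factor will make our algebras $D$-stable.

Finally, write each $\lambda\in(0,\infty)$ as an infinite sum of numbers $\lambda_n\in(0,1)$, and put
\begin{equation}\label{eq:Dlambda}
D[\lambda]=\bigoplus_{n\geq1}M_{\lambda_n},\qquad D[0]=0 .
\end{equation}
Then $\dim D[\lambda]=\lambda$.

\subsection{Toeplitz--Pimsner algebras and classification}\ \\
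Let $A$ be a separable nuclear C*-algebra, and let $E$ be a full, countably generated $A$-correspondence with faithful nondegenerate left action. The \textbf{Toeplitz--Pimsner algebra} $\cT_E$ is generated by $A$ and the creation operators $T_\alpha$ on the Fock module $\bigoplus_{n\geq0}E^{\boxtimes n}$. It is the closed span of the products $T_\alpha T_\beta^*$ with $\alpha\in E^{\boxtimes k}$, $\beta\in E^{\boxtimes l}$ and $k,l\geq0$.

\begin{theorem}\label{thm:Toeplitz}
With $A$ and $E$ as above, the following hold.
\begin{enumerate}
\item \cite{Pim97}, \cite[Section 4.6]{BO08} The algebra $\cT_E$ is universal for the relations $T_{r\alpha r'}=rT_\alpha r'$ and $T_\alpha^*T_\beta=\ip\alpha\beta$, with $T_\alpha$ linear in $\alpha\in E$. It is nuclear, and the inclusion $A\subset\cT_E$ is a KK-equivalence.
\item \cite{Kit24} Suppose that no nonzero element of $A$ acts compactly on $E$, and that $0$ and $A$ are the only closed ideals $\mathcal I$ with $\ip{E}{\mathcal IE}\subset\mathcal I$. Then $\cT_E$ is simple.
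\end{enumerate}
\end{theorem}

We call a C*-algebra \textbf{classifiable} if it is simple, separable, unital, nuclear, $\cZ$-stable and satisfies the UCT. This class is closed under Morita equivalence of unital algebras and under unital inductive limits; see \cite{TW07} for $\cZ$-stability.

\begin{theorem}[\cite{GLN20,EGLN,TWW17,CETWW21}; see also \cite{CGSTW}]\label{thm:classification}
A classifiable C*-algebra $B$ is determined up to isomorphism by $(K_0(B),[1])$, $K_1(B)$, its simplex of tracial states $T(B)$, and the pairing between $K_0(B)$ and $T(B)$.
\end{theorem}

\begin{corollary}\label{cor:AF}
Let $B$ be classifiable, with $K_1(B)=0$ and $K_0(B)$ a nonzero rational vector space. Suppose $K_0(B)$ is given an order making it a simple dimension group with order unit $[1]$, and that the pairing maps $T(B)$ bijectively onto its states. Then $B$ is the unital AF algebra with this dimension group and order unit.
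\end{corollary}

\begin{proof}
That AF algebra exists by \cite{EHS80}. It is simple and infinite dimensional, hence $\cZ$-stable \cite{JS99}, and its tracial states are the states of its dimension group. Now apply Theorem \ref{thm:classification}.
\end{proof}

\section{Fock Space Algebras}\label{sec:Fock}

\subsection{The construction}\ \\
Fix $D\in\{\cZ,\cQ\}$, a countable set $J\ni0$, and an array of weights
$$\mu=(\mu_{ij}(y))_{i,j\in J,\,y\in I},\qquad \mu_{ij}(y)\in[0,\infty).$$
Put $\|\mu\|=\sum_{i,j,y}|\mu_{ij}(y)|d_y$, which may be infinite. On the vertex set $V=I\times J$, with base point $o=(\one,0)$, define the \textbf{transition matrix}
\begin{equation}\label{eq:P}
P((a,i),(b,j))=\sum_{y\in I}\mu_{ij}(y)N_{yb}^a .
\end{equation}
We always assume that $P$ is \textbf{irreducible}: for all $v,w\in V$ there is $n\geq1$ with $P^n(v,w)>0$.

Let $D_J=c_0(J,D)$, and let $q_j$ be the unit of its $j$-th summand. For $y\in I$, let $Y_y$ be the $D_J$-correspondence with $q_iY_yq_j=D[\mu_{ij}(\bar y)]$. For a word $\by=(y_1,\dots,y_n)$ in $I$, put
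$$[\by]=y_n\cdots y_1\in\cat,\qquad Y_\by=Y_{y_1}\boxtimes\cdots\boxtimes Y_{y_n},$$
with $[\emptyset]=\one$ and $Y_\emptyset=D_J$. For $x\in\cat$ define
$$\cF(x)=\bigoplus_{c\in I}\cF(x)_c,\qquad \cF(x)_c=\bigoplus_{\by}\cat(c\to[\by]x)\otimes Y_\by .$$
This is a right Hilbert module over $A=c_0(I,D_J)=c_0(V,D)$. We use three kinds of adjointable operators between these modules.

\begin{itemize}
\item A morphism $f\in\cat(x\to x')$ acts by $g\otimes\eta\mapsto(\id\otimes f)g\otimes\eta$.
\item A vector $\xi\in Y_\by$ gives $L_\xi:\cF([\by])\to\cF(\one)$, $g\otimes\eta\mapsto g\otimes(\xi\boxtimes\eta)$. For the empty word this is the left action of $D_J$, and we write $r$ for $L_r$.
\item By semisimplicity, $f\otimes(g\otimes\eta)\mapsto(g\otimes\id_z)f\otimes\eta$ defines a unitary
\begin{equation}\label{eq:decomp}
\bigoplus_{b\in I}\cat(c\to bz)\otimes\cF(x)_b\cong\cF(xz)_c .
\end{equation}
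An adjointable operator $t=(t_b)_b:\cF(x)\to\cF(x')$ therefore gives $t\lhd z:\cF(xz)\to\cF(x'z)$, acting as $\bigoplus_b1\otimes t_b$.
\end{itemize}

The identities \eqref{eq:env} hold for these operators. The first three follow from associativity of composition in $\cat$. The last holds because $\id_x\otimes g$ and $t\lhd z$ act on different tensor factors in \eqref{eq:decomp}. The operator $L_\xi\lhd z$ is again given by $g\otimes\eta\mapsto g\otimes(\xi\boxtimes\eta)$.

Consider the $A$-correspondence
$$E=\bigoplus_{a,b,y\in I}\cat(b\to ya)\otimes Y_y ,$$
on which $A$ acts through $a$ on the left and through $b$ on the right. Let $p_v\in A$ be the unit of the summand at $v\in V$. By \eqref{eq:Frob} and \eqref{eq:stages},
\begin{equation}\label{eq:dimE}
\dim(p_vE^{\boxtimes n}p_w)=P^n(v,w).
\end{equation}
Composition of morphisms identifies the Fock module of $E$ with $\bigoplus_{a\in I}\cF(a)$. Under this identification,
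\begin{equation}\label{eq:creation}
T_{g\otimes\xi}=(L_\xi\lhd a)g\qquad\text{for } g\in\cat(b\to[\by]a),\ \xi\in Y_\by .
\end{equation}
Write $\cT=\cT_E$. Let $\mathsf T(x\to x')$ be the span of the operators $gtf^*$, where $a,b\in I$, $f\in\cat(a\to x)$, $g\in\cat(b\to x')$, and $t$ lies in the corner of $\cT$ mapping $\cF(a)$ to $\cF(b)$. Finally, put
$$\env(x\to x')=(q_0\lhd x')\,\mathsf T(x\to x')\,(q_0\lhd x),\qquad B=\env(\one)=p_o\cT p_o .$$
We embed $\cat$ in $\env$ by $f\mapsto f(q_0\lhd x)$.

\begin{proposition}\label{prop:structure}
The category $\env$ is a simple envelope of $\cat$. For $x\neq0$, the algebra $\env(x)$ is classifiable and Morita equivalent to $\cT$. Moreover,
$$K_0(\cT)=\bigoplus_{v\in V}K_0(D)\,[p_v],\qquad K_1(\cT)=0 .$$
\end{proposition}

\begin{proof}
By irreducibility, $E$ is full and the left action is faithful. Ideals of $A$ correspond to subsets of $V$. An ideal as in Theorem \ref{thm:Toeplitz}(2) corresponds to a subset closed under the transitions of $P$, so it is trivial. If a nonzero element of $A$ acted compactly, then so would some $p_v$. This is impossible, since $p_vE$ is an infinite direct sum of nonzero modules by \eqref{eq:Dlambda}. Hence $\cT$ is simple.

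Theorem \ref{thm:Toeplitz}(1) gives nuclearity, the UCT and the K-groups. All the $M_\lambda$ split off the same trivial tensor factor $D$. Hence so do $A$, $E$ and $\cT$, and $\cT$ is $\cZ$-stable. Decomposing $x\neq0$ into simple objects exhibits $\env(x)$ as a nonzero unital corner of a matrix algebra over $\cT$. This gives the assertions about $\env(x)$.

It remains to check that $-\lhd z$ preserves $\mathsf T$, and hence $\env$. It is a contractive $*$-functor, so by \eqref{eq:creation} it suffices to show that $L_\xi\lhd x$ lies in $\mathsf T$ for every object $x$. Choose isometries $f_k:a_k\to x$ with $a_k\in I$ and $\sum_kf_kf_k^*=\id_x$. Then \eqref{eq:env} gives
\begin{equation}\label{eq:expand}
L_\xi\lhd x=\sum_kf_k(L_\xi\lhd a_k)(\id\otimes f_k^*),
\end{equation}
which lies in $\mathsf T$ by \eqref{eq:creation}.
\end{proof}

\subsection{Traces and superharmonic functions}\ \\
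For finite $S\subset V$ put $p_S=\sum_{v\in S}p_v$. A \textbf{trace on $\cT$} is a positive tracial functional on $\bigcup_Sp_S\cT p_S$. Since $\cT$ is simple, these correspond bijectively to the positive tracial functionals on $B$, and likewise on any $\env(x)$ with $x\neq0$.

A function $h:V\to[0,\infty)$ is \textbf{superharmonic} if $Ph\leq h$. By irreducibility, such a function is either zero or strictly positive. The next result is a variant of Laca and Neshveyev's description of KMS states on Pimsner algebras \cite{LN04}. The small summands in \eqref{eq:Dlambda} force every trace to be gauge invariant.

\begin{proposition}\label{prop:traces}
The formula $h(v)=\tau(p_v)$ defines a bijection from the traces on $\cT$ onto the superharmonic functions. For $\alpha\in p_uE^{\boxtimes k}p_w$ and $\beta\in p_{u'}E^{\boxtimes l}p_w$ we have
\begin{equation}\label{eq:trace}
\tau(T_\alpha T_\beta^*)=\begin{cases}h(w)\,\tau_D(\ip\beta\alpha)&\text{if }k=l,\\0&\text{otherwise.}\end{cases}
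\end{equation}
\end{proposition}

\begin{proof}
Let $\tau$ be a trace. It restricts to $h(w)\tau_D$ on $p_wA$. Choose a frame of $p_vEp_w$ for each $w$. Every finite sum $\sum T_\alpha T_\alpha^*$ over these frame vectors is at most $p_v$. Applying $\tau$ and using \eqref{eq:dimE} gives $Ph\leq h$.

Since $\tau(T_\alpha T_\beta^*)=\tau(T_\beta^*T_\alpha)$, formula \eqref{eq:trace} holds for $k=l$. For $k\neq l$ it suffices to show that $\tau(T_\zeta)=0$ when $\zeta\in p_vE^{\boxtimes n}p_v$ and $n\geq1$. By \eqref{eq:Dlambda} we may assume that $\zeta$ lies in a direct summand $M$ which is a $D$-correspondence with $\dim M<1$. For $\zeta\in M$ and $r\in D$,
$$|\tau(T_\zeta)|^2\leq h(v)^2\,\tau_D(\ip\zeta\zeta),\qquad \tau(T_{r\zeta})=\tau(T_{\zeta r}).$$
Thus $\zeta\mapsto\tau(T_\zeta)$ is represented by a vector $\omega\in M\boxtimes_DL^2(D,\tau_D)$ with $r\omega=\omega r$ for all $r\in D$. The functional $r\mapsto\ip{\omega}{\omega r}$ is then tracial, so it equals $\|\omega\|^2\tau_D$. If $\omega\neq0$, the right module $\overline{\omega D}$ is a copy of $L^2(D,\tau_D)$, contradicting $\dim M<1$. This proves \eqref{eq:trace}, so $h$ determines $\tau$.

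Conversely, let $h\neq0$ be superharmonic. Then all $P^n(v,w)$ are finite, since $P^nh\leq h$. For $0<s<1$ put $h_s=h-sPh\geq0$. Telescoping gives $\sum_ns^nP^nh_s=h$. For $t\in p_S\cT p_S$, let $t_{n,v}$ be the compression of $t$ to the summand $E^{\boxtimes n}p_v$ of the Fock module, and put
$$\varphi_s(t)=\sum_{n\geq0}\sum_{v\in V}s^nh_s(v)\Tr(t_{n,v}).$$
This functional is positive, and $\varphi_s(p_u)=h(u)$ by \eqref{eq:dimE}. It vanishes on $T_\alpha T_\beta^*$ if $k\neq l$. If $k=l$, then \eqref{eq:stages} gives
$$\varphi_s(T_\alpha T_\beta^*)=\tau_D(\ip\beta\alpha)\sum_{n\geq k}s^n(P^{n-k}h_s)(w)=s^kh(w)\tau_D(\ip\beta\alpha).$$
The $\varphi_s$ are uniformly bounded on each $p_S\cT p_S$. As $s\to1$ they therefore converge to a positive functional $\tau$ satisfying \eqref{eq:trace}.

To see that $\tau$ is tracial, let $t=T_\alpha T_\beta^*$, and let $\zeta\in p_vE^{\boxtimes m}p_{v'}$ with $m\in\{0,1\}$. By \eqref{eq:trace}, both $\tau(T_\zeta t)$ and $\tau(tT_\zeta)$ vanish unless $l=k+m$. In that case both equal $h(w)\tau_D(\ip{\beta}{\zeta\boxtimes\alpha})$. The operators $T_\zeta$ generate $\cT$ and $\tau$ is self-adjoint, so $\tau$ is a trace.
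\end{proof}

\section{Realizing a RC*TC over a Nuclear C*-Algebra}\label{sec:Realizing}

We prove outerness in a quantitative form, which will pass to the inductive limits of Section \ref{sec:Unique}.

\begin{proposition}\label{prop:outer}
Let $w,x,y$ be nonzero objects and $t\in\env(wx\to wy)$. Then
$$\operatorname{dist}\big(t,\ \id_w\otimes\,\cat(x\to y)\big)\leq\sup\big\{\|t(r\lhd x)-(r\lhd y)t\|: r\in\env(w),\ \|r\|\leq1\big\}.$$
In particular, the envelope $\env$ is outer.
\end{proposition}

\begin{proof}
Fix an irreducible representation of $D$ on a Hilbert space $H$. For $c\in I$, let $\rho_c$ be the resulting representation of $A$ through the summand at $(c,0)$. Tensoring the Fock module with $\rho_c$ gives a representation $\pi_c$ of $\cT$.

The common kernel of the operators $\pi_c(T_\alpha^*)$, $\alpha\in E$, is the summand $H$ of length zero. This subspace is cyclic, and $A$ acts on it by $\rho_c$. So an intertwiner from $\pi_c$ to $\pi_{c'}$ restricts to an intertwiner from $\rho_c$ to $\rho_{c'}$, and is determined by that restriction. Hence the $\pi_c$ are irreducible and pairwise inequivalent.

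The category $\env$ acts on the Hilbert spaces $H_c(z)=(q_0\lhd z)\cF(z)\boxtimes_{\rho_c}H$. By Morita equivalence, the representations of $\env(w)$ on $H_c(w)$, $c\in I$, are nonzero, irreducible and pairwise inequivalent. By \eqref{eq:decomp},
$$H_\one(wx)=\bigoplus_{c\in I}\cat(\one\to cx)\otimes H_c(w),$$
and $r\lhd x$ acts on the second factors. The $\env(w)$-intertwiners from $H_\one(wx)$ to $H_\one(wy)$ are thus the families of linear maps $\cat(\one\to cx)\to\cat(\one\to cy)$. Since $\cat(\one\to cx)\cong\cat(\bar c\to x)$ naturally in $x$, these are exactly the operators $\id_w\otimes f$ with $f\in\cat(x\to y)$.

Let $\varepsilon$ be the supremum in the statement. Let $\mathcal N$ be the von Neumann algebra generated by $\env(w)$ on $H_\one(wx)\oplus H_\one(wy)$. By Kaplansky's density theorem, $\|utu^*-t\|\leq\varepsilon$ on this space for every unitary $u\in\mathcal N$. The algebra $\mathcal N$ is a finite sum of type I factors, so it is generated by an amenable group of unitaries. Averaging over this group gives an intertwiner $\id_w\otimes f$ within distance $\varepsilon$ of $t$. The representation of the simple algebra $\env(wx\oplus wy)$ on this space is isometric, so $\|t-\id_w\otimes f\|\leq\varepsilon$ in $\env$.
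\end{proof}

By Lemma \ref{lem:functor} we obtain a realization $\ff$ of $\cat$ over $B$, with $\ff(a)=p_{(a,0)}\cT p_o$ for $a\in I$.

\begin{proposition}\label{prop:compatible}
If $\|\mu\|\leq1$, then $h(a,j)=d_a$ is superharmonic, and $\ff$ is compatible with the corresponding tracial state of $B$. If moreover $J=\{0\}$, no other tracial state is compatible with $\ff$.
\end{proposition}

\begin{proof}
We have $\tau(\ip\eta\xi_B)=\tau(\xi\eta^*)$ for $\xi,\eta\in\ff(a)$, and both inner products respect direct sums. So a trace $\tau$ is compatible with $\ff$ exactly when $\tau=\tau\circ\Phi_a$ on $\env(a)$ for every $a\in I$. Evaluating at $\id_a$ gives $\tau(p_{(a,0)})=d_a\tau(p_o)$. By Proposition \ref{prop:traces}, this proves the last assertion.

Now let $h(a,j)=d_a$. Then $(Ph)(a,i)=d_a\sum_{j,y}\mu_{ij}(y)d_y\leq d_a$. Let $\tau$ be the corresponding trace. By \eqref{eq:creation}, $\env(a)$ is the closed span of the elements
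$$t=(L_\xi\lhd a)\,f\,(L_\eta\lhd a)^*,\qquad \xi\in q_0Y_\by q_j,\quad \eta\in q_0Y_{\by'}q_j,\quad f\in\cat([\by']a\to[\by]a).$$
If $f=gg'^*$, where $g,g'$ have source $b\in I$ and $\by=\by'$, then $\tr(f)=d_b\ip{g'}{g}$. Hence \eqref{eq:trace} and linearity give $\tau(t)=\tr(f)\tau_D(\ip\eta\xi)$ if $\by=\by'$, and $\tau(t)=0$ otherwise.

By \eqref{eq:env}, $\Phi_a(t)=L_\xi f'L_\eta^*$, where $f'$ is the partial trace of $f$ over $a$. When $\by=\by'$ we have $\tr(f')=\tr(f)$. The formula for $\tau(t)$, applied with $\one$ in place of $a$, now gives $\tau(\Phi_a(t))=\tau(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take $D=\cZ$, $J=\{0\}$, and strictly positive weights with $\|\mu\|\leq1$. All entries of $P$ are positive, so $P$ is irreducible. By Proposition \ref{prop:structure}, $B$ is classifiable, $K_1(B)=0$, and $K_0(B)\cong K_0(\cT)$ is free on the classes $[p_{(a,0)}]$. These correspond to the modules $\ff(a)$. Propositions \ref{prop:outer} and \ref{prop:compatible} give the rest.
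\end{proof}

\section{A Universal AF Algebra}\label{sec:Universal}

From now on $D=\cQ$. Thus $K_0(B)=\Q^{(V)}$, the space of finitely supported rational functions on $V$, and $[1_B]$ is the point mass $\delta_o$. The trace attached to $h$ pairs with $g\in\Q^{(V)}$ as $\sum_vh(v)g(v)$.

\subsection{Rational Green functions}\ \\
The \textbf{Green matrix} is $G=\sum_{n\geq0}P^n$. When it is finite, its columns $\gamma_u=G(\cdot,u)$ are strictly positive. They are superharmonic because $P\gamma_u=\gamma_u-\delta_u$. The following lemma is classical potential theory.

\begin{lemma}\label{lem:balayage}
Suppose $G$ is finite, and let $S\subset V$ be finite and nonempty. The functions $\gamma_v|_S$, $v\in S$, are linearly independent. For every superharmonic $h$, the restriction $h|_S$ is a nonnegative combination of them.
\end{lemma}

\begin{proof}
For $v,w\in S$, let $P_S(v,w)$ be the total weight of the paths of positive length from $v$ to $w$ whose interior avoids $S$. Cutting paths at their visits to $S$ gives $G|_{S\times S}=\sum_nP_S^n=(1-P_S)^{-1}$. Repeated use of $h\geq Ph$ at the vertices outside $S$ gives $h|_S\geq P_Sh|_S$. So $h|_S$ is the image under $G|_{S\times S}$ of the nonnegative vector $(1-P_S)h|_S$.
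\end{proof}

\begin{definition}
The array $\mu$ is \textbf{generic} if $\|\mu\|\leq1$, the matrix $P$ is irreducible, and
\begin{enumerate}
\item all entries of $G$ are finite and rational;
\item for every nonzero finitely supported $\nu:V\to\Q_{\geq0}$, infinitely many columns of $P$ are positive rational multiples of $\nu$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:generic}
Every $\cat$ admits a generic array with $J=\{0,1,2,\dots\}$.
\end{proposition}

\begin{proof}
View real arrays of finite norm as $J\times J$ matrices over the fusion algebra $\ell^1(I,d)$. They form a Banach algebra. By \eqref{eq:P}, the matrix $P$ is that of left multiplication by $\mu$ on column vectors, so $P^n$ is the matrix attached to $\mu^n$.

\emph{The columns $j\geq1$.} Choose nonzero finitely supported functions $\nu_j:V\to\Q_{\geq0}$, $j\geq1$, so that every such function occurs infinitely often and $\nu_j$ is supported in $I\times\{0,\dots,j-1\}$. Put
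$$\kappa_{i0}=0,\qquad \kappa_{ij}(y)=c_j\,\nu_j(y,i)\quad(j\geq1),$$
where the rational numbers $c_j>0$ are so small that $\|\kappa\|\leq1/12$.

We will take $\mu=\kappa+e$, where $e$ is supported in the column $j=0$ and strictly positive there. The column of $P$ at $(\one,j)$ is then $c_j\nu_j$ for $j\geq1$, which gives condition (2). Every vertex has a transition to every vertex $(b,0)$. Every vertex $(b,j)$ with $j\geq1$ receives a transition from some $(a,i)$ with $i<j$. Hence $P$ is irreducible.

\emph{The column $j=0$.} Identify the arrays supported in this column with $\ell^1(V,d)$. For $\|e\|<1/12$, let $\Psi(e)$ be the column $j=0$ of $\sum_{n\geq1}(\kappa+e)^n$. The term $n=1$ contributes $e$. So $\Psi-\id$ is Lipschitz, with constant at most
$$\sum_{n\geq2}n\,6^{1-n}=\frac{11}{25}<1 .$$
Enumerate $V=\{v_1,v_2,\dots\}$ and fix a strictly positive $e^0$ with $\|e^0\|<1/24$. We construct $e^n$ such that
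\begin{itemize}
\item $|e^n-e^{n-1}|\leq2^{-n-1}e^0$ pointwise;
\item $\Psi(e^n)$ agrees with $\Psi(e^{n-1})$ at $v_1,\dots,v_{n-1}$, and is rational at $v_n$.
\end{itemize}
Given $e^{n-1}$, vary only its first $n$ coordinates and record only the first $n$ coordinates of $\Psi$. This defines a map from an open subset of $\R^n$ to $\R^n$. It differs from the identity by a strict contraction for the weighted $\ell^1$-norm, so it is an open map. Hence an arbitrarily small change makes the $n$-th value rational and keeps the earlier ones. This gives $e^n$.

The $e^n$ converge in norm to some $e$ with $\frac12e^0\leq e\leq\frac32e^0$. By continuity, $\Psi(e)$ is rational at every vertex. Put $\mu=\kappa+e$, so that $\|\mu\|<1/6$.

\emph{Rationality of $G$.} Let $g=\sum_{n\geq0}\mu^n$. We have arranged that every $g_{i0}$ is a rational-valued function on $I$. From $g=1+g\mu$ we get, for $j\geq1$,
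$$g_{ij}=\delta_{ij}\one+\sum_{k<j}g_{ik}\,\kappa_{kj}.$$
Each $\kappa_{kj}$ is rational and finitely supported. By \eqref{eq:Frob}, each coefficient of $g_{ik}\kappa_{kj}$ is therefore a finite rational combination of coefficients of $g_{ik}$. By induction on $j$, every $g_{ij}$ is rational-valued. Finally, $G((a,i),(b,j))=\sum_yg_{ij}(y)N_{yb}^a$ is a finite sum of rational numbers.
\end{proof}

\subsection{The dimension group}\ \\
Let $\mu$ be generic. For finite nonempty $S\subset V$, let $\Delta_S$ be the set of nonzero combinations of the $\gamma_v|_S$, $v\in S$, with coefficients in $\Q_{\geq0}$. We view its elements as functionals on $\Q^S$. By Lemma \ref{lem:balayage} and rationality of $G$, we have $\gamma_u|_S\in\Delta_S$ for every $u\in V$. Conversely,
\begin{equation}\label{eq:rich}
\text{for each }\varphi\in\Delta_S\text{ there are infinitely many }u\in V\text{ with }\gamma_u|_S\in\Q_{>0}\,\varphi .
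\end{equation}
Indeed, write $\varphi=\sum_{v\in S}\nu(v)\gamma_v|_S$. There are infinitely many $u\notin S$ with $P(\cdot,u)=c\nu$ for some $c\in\Q_{>0}$. For these, $G=1+GP$ gives $\gamma_u=\delta_u+c\sum_v\nu(v)\gamma_v$.

Order $\Q^S$ by declaring $g>0$ when $\varphi(g)>0$ for all $\varphi\in\Delta_S$. In the coordinates $(\gamma_v)_{v\in S}$ this is $\Q^{|S|}$ with the strict order, which is a simple dimension group. For $S\subset K$, restriction maps $\Delta_K$ onto $\Delta_S$, so $\Q^S\subset\Q^K$ is an order embedding. Hence the union $\Q^{(V)}$ is a simple dimension group with order unit $\delta_o$.

\begin{proposition}\label{prop:AF}
If $\mu$ is generic, then $B$ is the unital AF algebra with dimension group $(\Q^{(V)},\delta_o)$, and $T(B)$ is the Poulsen simplex.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:balayage}, every superharmonic $h$ with $h(o)=1$ defines a state of $\Q^{(V)}$. Conversely, a state restricts on each $\Q^S$ to a nonnegative real combination of the $\gamma_v$, $v\in S$. As a function on $V$, it is thus a pointwise limit of superharmonic functions, and it is superharmonic by Fatou's lemma. The first assertion now follows from Propositions \ref{prop:structure} and \ref{prop:traces} and Corollary \ref{cor:AF}.

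By Lemma \ref{lem:balayage}, applied to all finite sets containing $u$, each $\gamma_u/\gamma_u(o)$ is an extreme state, and these states are distinct. They are dense by the same lemma and \eqref{eq:rich}. The only nontrivial metrizable Choquet simplex with dense extreme points is the Poulsen simplex \cite{LOS78}.
\end{proof}

The next proof is a rational form of the back-and-forth argument for the Poulsen simplex; compare \cite{LOS78,KK}.

\begin{proposition}\label{prop:unique}
Let $\mu$ and $\mu'$ be generic arrays for categories $\cat$ and $\cat'$. Then there is an order isomorphism $\Q^{(V)}\to\Q^{(V')}$ sending $\delta_o$ to $\delta_{o'}$.
\end{proposition}

\begin{proof}
Primes refer to $\mu'$. Call a linear map $\alpha:\Q^S\to\Q^{S'}$ \emph{good} if its transpose satisfies $\alpha^*(\Delta'_{S'})=\Delta_S$, and similarly for maps in the other direction. Good maps are order embeddings.

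Let $\alpha$ be good. We claim that for every sufficiently large finite $K\supset S$ there is a good map $\beta:\Q^{S'}\to\Q^K$ such that $\beta\alpha$ is the inclusion. By \eqref{eq:rich}, choose distinct vertices $u_v\in V$, indexed by $v\in S'$, and $c_v\in\Q_{>0}$ with
$$\gamma_{u_v}|_S=c_v\,\alpha^*(\gamma'_v|_{S'}).$$
Let $K$ contain $S$ and all the $u_v$. The functionals $\gamma_u|_K$, $u\in K$, form a basis of the dual of $\Q^K$, so we may define $\beta$ by prescribing $\beta^*$ on them. Put $\beta^*(\gamma_{u_v}|_K)=c_v\gamma'_v|_{S'}$. For each other $u\in K$, let $\beta^*(\gamma_u|_K)$ be any element of $\Delta'_{S'}$ which $\alpha^*$ sends to $\gamma_u|_S$.

Then $\beta^*$ maps the generators of $\Delta_K$ into $\Delta'_{S'}$, and reaches a positive multiple of each generator of $\Delta'_{S'}$. So $\beta$ is good. Also $\alpha^*\beta^*$ is the restriction map, which proves the claim.

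Start with the good map $\Q^{\{o\}}\to\Q^{\{o'\}}$ sending $\delta_o$ to $\delta_{o'}$. Apply the claim alternately in the two directions, choosing finite sets which exhaust $V$ and $V'$. The resulting maps assemble into mutually inverse order isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\cU$ be the algebra $B$ attached to a generic array for the category of finite dimensional Hilbert spaces. By Proposition \ref{prop:AF}, it is a simple unital AF algebra whose trace simplex is the Poulsen simplex.

Given $\cat$, choose a generic array by Proposition \ref{prop:generic}. Propositions \ref{prop:outer} and \ref{prop:compatible} give a realization of $\cat$ over the associated algebra $B$, compatible with a tracial state. By Propositions \ref{prop:AF} and \ref{prop:unique}, $B$ and $\cU$ are unital AF algebras with the same dimension group and order unit. Hence $B\cong\cU$.
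\end{proof}

\section{Realizations with a Unique Trace}\label{sec:Unique}

In this section the fusion ring $R=\Z[I]$ is commutative, $D=\cQ$ and $J=\{0\}$. The weight $\mu:I\to(0,\infty)$ satisfies $\mu(\bar y)=\mu(y)$, and we impose no bound on $\|\mu\|$. Thus
$$(Ph)(a)=\sum_{y\in I}\mu(y)h(ya).$$

\begin{lemma}\label{lem:shift}
For every nonzero $x\in\cat$ there is an isometric $*$-functor $\Lambda_x:\env\to\env$, given on objects by $z\mapsto xz$, such that $\Lambda_x(f)=\id_x\otimes f$ for morphisms $f$ of $\cat$ and $\Lambda_x(t\lhd z)=\Lambda_x(t)\lhd z$.
\end{lemma}

\begin{proof}
For each $y\in I$ choose any unitary $u_y:xy\to yx$. No coherence between these choices is needed. For $\xi\in Y_y$ put
$$L'_\xi=(L_\xi\lhd x)u_y\in\env(xy\to x).$$
Morphisms of $\cat$ commute with the action of $D$. Hence, for $r,r'\in D$ and $\eta\in Y_y$,
$$L'_{r\xi r'}=(r\lhd x)L'_\xi(r'\lhd xy),\qquad (L'_\xi)^*L'_\eta=\ip\xi\eta\lhd xy,$$
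while $(L'_\xi)^*L'_\eta=0$ for $\eta\in Y_{y'}$ with $y'\neq y$. Let the summand of $A$ at $a$ act on $\cF(xa)$ by $r\lhd xa$. Then the operators
$$(L'_\xi\lhd a)(\id_x\otimes g)\in\env(xb\to xa),\qquad g\in\cat(b\to ya),$$
satisfy the relations of the $T_{g\otimes\xi}$ in Theorem \ref{thm:Toeplitz}(1). This defines $\Lambda_x$ on morphisms between simple objects.

Extend to all objects by $\Lambda_x(gtf^*)=(\id_x\otimes g)\Lambda_x(t)(\id_x\otimes f^*)$. By \eqref{eq:expand}, we have $\Lambda_x(L_\xi\lhd z)=L'_\xi\lhd z$ and $\Lambda_x(r\lhd z)=r\lhd xz$ for every object $z$. So $\Lambda_x$ commutes with $-\lhd z$ on generators, hence everywhere. It is isometric because $\env$ is simple.
\end{proof}

Let $x_1,x_2,\dots$ be a sequence of objects of the form $\one\oplus y$, in which each $y\in I$ occurs infinitely often. Put $w_0=\one$ and $w_n=x_n\cdots x_1$, and define
$$\env_\infty(z\to z')=\varinjlim\big(\env(w_nz\to w_nz'),\ \Lambda_{x_{n+1}}\big),\qquad B_\mu=\env_\infty(\one).$$

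\begin{proposition}\label{prop:limit}
The category $\cat$ has a realization over $B_\mu$. This algebra is classifiable, $K_0(B_\mu)$ is a rational vector space, and $K_1(B_\mu)=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:shift}, $\env_\infty$ is an envelope. Its simplicity and the stated properties of $B_\mu$ pass to the limit from Proposition \ref{prop:structure}.

Suppose $t\in\env_\infty(z\to z')$ intertwines the actions of $B_\mu$. Given $\varepsilon>0$, choose $t'\in\env(w_nz\to w_nz')$ with $\|t-t'\|<\varepsilon$. By Proposition \ref{prop:outer} with $w=w_n$, the morphism $t'$ is within $2\varepsilon$ of the finite dimensional space $\cat(z\to z')$. Hence $t\in\cat(z\to z')$. So $\env_\infty$ is outer, and Lemma \ref{lem:functor} applies.
\end{proof}

A \textbf{dimension function} is a unital ring homomorphism $\chi:R\to\R$ which is nonnegative on $I$. The next proof uses the extremality argument of the Kerov--Vershik ring theorem.

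\begin{lemma}\label{lem:characters}
If there is a nonzero superharmonic function, then $B_\mu$ has a tracial state. The extreme tracial states of $B_\mu$ inject into the set of dimension functions $\chi$ with $\sum_y\mu(y)\chi(y)\leq1$.
\end{lemma}

\begin{proof}
The space $T(B_\mu)$ is the inverse limit of the compact spaces $T(\env(w_n))$. So the first assertion follows from Proposition \ref{prop:traces}.

Pulling back along $\Lambda_x$ sends the trace attached to $h$ to the trace attached to $a\mapsto h(xa)$. Thus the positive traces of $B_\mu$ correspond to sequences of superharmonic functions with $h_{n-1}(a)=h_n(x_na)$.

Let $\Sigma\subset R$ be the multiplicative monoid generated by the elements $1+y$, $y\in I$. Let $R'=\Sigma^{-1}R$, and let $R'_+$ be the set of fractions $z/\sigma$, where $z$ is the class of an object and $\sigma\in\Sigma$. Every element of $\Sigma$ divides some $w_n$ in $\Sigma$. Hence the formula $\varphi(a/w_n)=h_n(a)$ identifies the positive traces of $B_\mu$ with the additive maps $\varphi:R'\to\R$ such that
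$$\varphi(g)\geq0\quad\text{and}\quad\sum_y\mu(y)\varphi(yg)\leq\varphi(g)\qquad\text{for all }g\in R'_+ .$$
The tracial states are those with $\varphi(1)=1$.

Let $\varphi$ be an extreme tracial state and $y\in I$. The maps
$$\varphi_1(g)=\varphi\Big(\frac{g}{1+y}\Big),\qquad \varphi_2(g)=\varphi\Big(\frac{yg}{1+y}\Big)$$
satisfy the same inequalities, and their sum is $\varphi$. Also $\varphi_1\neq0$, since $1+y$ is invertible. By extremality, $\varphi_1=c\varphi$ for some $c>0$. Replacing $g$ by $(1+y)g$ gives $\varphi(yg)=(c^{-1}-1)\varphi(g)$, and hence $\varphi(yg)=\varphi(y)\varphi(g)$ for all $g\in R'$. So $\chi=\varphi|_R$ is a dimension function, and it determines $\varphi$. Taking $g=1$ in the inequality above gives $\sum_y\mu(y)\chi(y)\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Fix a strictly positive symmetric weight $\mu_0$ with $\|\mu_0\|<\infty$. For $h:I\to[0,\infty)$ put $m(h)=\sum_y\mu_0(y)h(y)$. The dimension functions with $m(\chi)\leq\|\mu_0\|$ form a compact set in the product topology, and this set contains $a\mapsto d_a$. Since $m$ is lower semicontinuous, it attains a minimum $m_0\geq\mu_0(\one)>0$ on the set of dimension functions.

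We claim that the minimizer is unique. Suppose that $\chi\neq\chi'$ are both minimizers, and put $h=\sqrt{\chi\chi'}$ on $I$. The arithmetic--geometric mean inequality gives $0<m(h)<m_0$. For $y,a\in I$, the Cauchy--Schwarz inequality gives
$$h(ya)=\sum_cN_{ya}^c\sqrt{\chi(c)\chi'(c)}\leq\sqrt{\chi(ya)\chi'(ya)}=h(y)h(a).$$
So $h$ is superharmonic for the weight $\mu_0/m(h)$. By Lemma \ref{lem:characters} and the Krein--Milman theorem, there is a dimension function $\chi''$ with $m(\chi'')\leq m(h)<m_0$. This is a contradiction.

Now take $\mu=\mu_0/m_0$. The minimizer is superharmonic for $\mu$, and it is the only dimension function with $\sum_y\mu(y)\chi(y)\leq1$. By Lemma \ref{lem:characters}, $B_\mu$ has exactly one tracial state $\tau$.

Order the rational vector space $K_0(B_\mu)$ by declaring $g>0$ when $\tau_*(g)>0$. The range of $\tau_*$ is dense in $\R$, so this is a simple dimension group, and $\tau_*$ is its only state. By Proposition \ref{prop:limit} and Corollary \ref{cor:AF}, $B_\mu$ is a simple unital AF algebra with a unique trace, and $\cat$ has a realization over it.
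\end{proof}

\end{document}
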